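# Logics of Finite Width: Where Decidability Ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Fine's Finite Width Theorem, recently extended to $\mathbf{wK4}$ by Santschi and Vooijs, every logic of finite width is Kripke complete. We determine the exact widths at which finite axiomatizability also guarantees decidability. Every consistent finitely axiomatizable superintuitionistic logic or extension of $\mathbf{S4}$ of width 2 is coNP-complete. At width 3 there are undecidable ones, and the finite model property cannot be recognized from the axioms. Above $\mathbf{wK4}$, $\mathbf{K4}$ and $\mathbf{GL}$, the jump from coNP to undecidability occurs between widths 1 and 2.

## 1 Introduction

Two of the most general completeness theorems for logics containing $\mathbf{K4}$ are due to Fine: subframe logics have the finite model property (fmp) [8], and logics of finite width are Kripke complete [7]. Santschi and Vooijs [14] recently derived both from one selection construction, which works above $\mathbf{wK4}$. Here a logic is *of width $n$* if it contains the axiom that bounds the size of anti-chains in rooted frames by $n$.

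The first theorem yields a decision procedure for every finitely axiomatizable logic in its scope. The second produces infinite frames, and this is unavoidable even for finitely axiomatizable superintuitionistic logics of width 2 [11, 16]. So the question remains for which $n$ the finitely axiomatizable logics of width $n$ are decidable. We answer it for all the base logics mentioned in the abstract.

**Theorem A.** *A consistent finitely axiomatizable logic is coNP-complete if it is an extension of $\mathbf{wK4}$ of width 1, an extension of $\mathbf{S4}$ of width 2, or a superintuitionistic logic of width 2.*

None of these widths can be increased.

**Theorem B.** *There are finitely axiomatizable $\Sigma^0_1$-complete, and hence undecidable, logics among the extensions of $\mathbf{GL}$ of width 2, among the extensions of $\mathbf{Grz}$ of width 3, and among the superintuitionistic logics of width 3.*

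For consistent finitely axiomatizable extensions, we thus obtain the following classification.

| Base logic | Width 1 | Width 2 | Width $n\geq 3$ |
|---|---|---|---|
| $\mathbf{wK4}$, $\mathbf{K4}$, $\mathbf{GL}$ | all coNP-complete | some undecidable | some undecidable |
| $\mathbf{S4}$, $\mathbf{Grz}$, $\mathbf{Int}$ | all coNP-complete | all coNP-complete | some undecidable |

The same construction shows that no algorithm can tell when the infinite frames in Fine's theorem are really needed.

**Theorem C.** *It is undecidable whether a finitely axiomatized extension of $\mathbf{Grz}$ of width 3 has the fmp. The same holds for superintuitionistic logics of width 3.*

Two earlier lines of work are close to Theorem A. Zakharyaschev and Alekseev [19] proved that the finitely axiomatizable extensions of $\mathbf{K4.3}$ are decidable, and Litak and Wolter [12] proved coNP-completeness for finitely axiomatizable tense logics of linear time. Our width 1 case is a modest variation on these results, and the substance of Theorem A lies at width 2. Beyond width 1, Sobolev [16] used automata on $\omega$-words to prove decidability for those finitely axiomatizable superintuitionistic logics of finite width that contain
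$$(((p\to q)\to p)\to p)\vee(((q\to p)\to q)\to q);$$
see also the treatment of finite tightness in [10, Chapter 8]. This axiom forbids two mutually incomparable two-element chains in a rooted frame. Theorem A allows parallel chains of any length. For the variety of behaviour that occurs at width 2, see [1].

Undecidable finitely axiomatizable logics have been known since the 1970s [9, 15], and without a bound on width the fmp is known to be undecidable [3, 4]. The standard constructions, presented in [5, Chapter 16], represent the configurations of a machine by the points of an infinite anti-chain. We know of no earlier construction that reaches the widths in Theorem B. From Thomason [17] and Chagrov [3] we take the scheme of guarding the machine axioms by an auxiliary formula. Our frames, however, store a whole computation in the way two chains see each other.

**Outline.** Section 2 fixes notation and states the results we use. Section 3 reduces refutability to the existence of a small set of points. Sections 4 and 5 show that, in the cases of Theorem A, almost periodic frames with short descriptions suffice. Section 6 encodes computations by increasing sequences of numbers, and Section 7 represents these sequences in frames of width 2 and 3. The main theorems are derived in Section 8, and Section 9 lists some remaining questions.

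## 2 Preliminaries

We refer to [5] for background. Modal logics are normal and unimodal, $\Diamond$ is the primitive modality, and $\boxdot\varphi:=\varphi\wedge\Box\varphi$. The length of $\varphi$ is $|\varphi|$. We put $\mathbf{wK4}:=\mathbf K\oplus(\boxdot p\to\Box\Box p)$. As usual, $\mathbf{GL}$, $\mathbf{Grz}$ and $\mathbf{Int}$ are Gödel–Löb, Grzegorczyk and intuitionistic logic. A logic has the *fmp* if it is complete with respect to its finite frames.

Let $\mathfrak F=\langle X,R\rangle$ be a frame. If $y\in R(x)$, then $x$ *sees* $y$. If in addition $x\notin R(y)$, then $y$ is a *strict successor* of $x$. For $Y\subseteq X$, the restriction of $\mathfrak F$ to $Y$ is $\mathfrak F{\upharpoonright}Y$, and the *$Y$-span* of $x$ is $\mathrm{sp}_Y(x):=R(x)\cap Y$. The truth set of $\varphi$ in a model $\mathfrak M$ is $[\![\varphi]\!]_{\mathfrak M}$.

The frames of $\mathbf{wK4}$ are the *weakly transitive* ones, that is, those in which the reflexive closure $R^*$ of $R$ is transitive. Clusters, roots, comparability and anti-chains refer to the preorder $R^*$. Such a frame is *conversely pre-well-founded* if it has no infinite sequence in which each term is a strict successor of the previous one.

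An extension of $\mathbf{wK4}$ is *of width $n$* if it contains
$$\mathrm{bw}_n:=\bigvee_{i\le n}\boxdot\Big(\boxdot p_i\to\bigvee_{j\ne i}\boxdot p_j\Big).$$
A rooted weakly transitive frame validates $\mathrm{bw}_n$ iff it has no anti-chain of $n+1$ points. A superintuitionistic logic is *of width $n$* if it contains $\bigvee_{i\le n}(p_i\to\bigvee_{j\ne i}p_j)$. Over $\mathbf{S4}$, the Gödel translation of this formula is equivalent to $\mathrm{bw}_n$.

**Theorem 2.1** (Fine [7] above $\mathbf{K4}$; Santschi and Vooijs [14]). *An extension of $\mathbf{wK4}$ of width $n$ is complete with respect to its rooted conversely pre-well-founded frames.*

The hypothesis in [14] is completeness with respect to models without infinite anti-chains. The point-generated submodels of the canonical model provide these. Indeed, suppose $x_0,\dots,x_n\in R^*(x)$ form an anti-chain there. For $i\neq j$, choose $\chi_{ij}\notin x_j$ with $\boxdot\chi_{ij}\in x_i$. Substituting $\bigwedge_{j\neq i}\chi_{ij}$ for $p_i$ then refutes $\mathrm{bw}_n$ at $x$.

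We use two standard facts about the Gödel translation $T$; see [5, Section 9.6].

- **(G1)** For intuitionistic $\chi$ and $\psi$, we have $\psi\in\mathbf{Int}+\chi$ iff $T\psi\in\mathbf{S4}\oplus T\chi$ iff $T\psi\in\mathbf{Grz}\oplus T\chi$.
- **(G2)** The map $L\mapsto\mathbf{Grz}\oplus T(L)$ is an isomorphism from the lattice of superintuitionistic logics onto the lattice of extensions of $\mathbf{Grz}$ (the Blok–Esakia Theorem). It preserves and reflects the fmp.

**Lemma 2.2.** *From a modal formula $\varphi$ one can compute an intuitionistic formula $\varphi^\circ$ with $\mathbf{Grz}\oplus\varphi=\mathbf{Grz}\oplus T\varphi^\circ$.*

*Proof.* By (G2), $\mathbf{Grz}\oplus\varphi=\mathbf{Grz}\oplus T(L)$ for some $L$. A derivation of $\varphi$ uses the translations of finitely many members of $L$, and their conjunction is as required. A suitable formula can therefore be found by searching through pairs of derivations. ∎

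## 3 Towards the Decision Procedure

Call a frame *narrow* if it is weakly transitive, conversely pre-well-founded, and has no anti-chain of three points. In this section we show that a refutation in a narrow frame is determined by linearly many points. The criterion is a quantitative form of Zakharyaschev's closed domain condition [18] and of the persistence argument in [14, Section 7].

**Definition 3.1** (Witness). Let $\mathfrak F=\langle X,R\rangle$ be any frame. A finite set $Y\subseteq X$ is a *witness against $\varphi$* if there is a model $\mathfrak N$ on $\mathfrak F{\upharpoonright}Y$ such that

- **(W1)** $\varphi$ is false at some point of $\mathfrak N$, and
- **(W2)** for every $x\in X\setminus Y$ there is $y\in\mathrm{sp}_Y(x)$ such that, for all subformulas $\Diamond\chi$ of $\varphi$, we have $y\in[\![\Diamond\chi]\!]_{\mathfrak N}$ iff $\mathrm{sp}_Y(x)\cap[\![\chi]\!]_{\mathfrak N}\ne\emptyset$.

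The *pattern* of $Y$ is the frame $\mathfrak F{\upharpoonright}Y$ together with the set $\{\mathrm{sp}_Y(x)\mid x\in X\setminus Y\}$.

Being a witness depends only on the isomorphism type of the pattern. Moreover, a witness remains one in every subframe containing it.

**Lemma 3.2.** *A weakly transitive frame with a witness against $\varphi$ refutes $\varphi$.*

*Proof.* Take $Y$ and $\mathfrak N$ as in the definition. Let $\pi(x):=x$ for $x\in Y$, and otherwise let $\pi(x)$ be a point provided by (W2). For all $x\in X$ and all subformulas $\Diamond\chi$ of $\varphi$,
$$\pi(x)\in[\![\Diamond\chi]\!]_{\mathfrak N}\quad\text{iff}\quad \mathrm{sp}_Y(x)\cap[\![\chi]\!]_{\mathfrak N}\ne\emptyset.\tag{1}$$
Pull the valuation of $\mathfrak N$ back along $\pi$ to obtain a model $\mathfrak M$ on $\mathfrak F$. By (W1), it suffices to prove $[\![\chi]\!]_{\mathfrak M}=\pi^{-1}[\![\chi]\!]_{\mathfrak N}$ by induction on subformulas $\chi$. Only the modal step needs an argument.

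If $\pi(x)\in[\![\Diamond\chi]\!]_{\mathfrak N}$, then by (1) and the induction hypothesis, $x$ sees a point of $[\![\chi]\!]_{\mathfrak M}$. Conversely, let $z\in R(x)$ with $\pi(z)\in[\![\chi]\!]_{\mathfrak N}$. If $x$ sees $\pi(z)$, we apply (1) to $x$. Otherwise $\pi(z)\ne z$, so $z$ sees $\pi(z)$, and weak transitivity gives $x=\pi(z)$. Then $\pi(x)=\pi(z)$, and we apply (1) to $z$. ∎

**Lemma 3.3.** *A narrow frame that refutes $\varphi$ has a witness against $\varphi$ with at most $32|\varphi|$ points.*

*Proof.* For $Z\subseteq X$, call a cluster *$Z$-maximal* if it meets $Z$ and has no strict successor in $Z$. These clusters are pairwise incomparable, so there are at most two. Form $Z^\sharp$ by choosing two points of $Z$ from each of them, or one point if there is only one. We claim:
$$\text{if $x$ sees a point of $Z$, or $x\in Z\setminus Z^\sharp$, then $x$ sees a point of $Z^\sharp$.}\tag{2}$$
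By converse pre-well-foundedness, $R^*(x)$ contains a $Z$-maximal cluster $C$, and $x$ sees all of $C\setminus\{x\}$. So we are done unless $C\cap Z^\sharp=\{x\}$. In that case $x\in Z^\sharp$ is the only point of $Z$ in $R^*(x)$, and the hypothesis of (2) says that $x$ sees itself.

Now let $\mathfrak M$ be a model on the frame that refutes $\varphi$, and put $s:=|\varphi|$. Let $D(x)$ be the set of subformulas $\Diamond\chi$ true at $x$. Let $D^*(x)$ be the set of subformulas $\Diamond\chi$ such that $\chi\vee\Diamond\chi$ is true at $x$.

The function $D^*$ decreases along $R^*$, so it has at most two values of each cardinality, and at most $2s+2$ values in all. Each set $[\![\chi\wedge\neg\Diamond\chi]\!]$ is an anti-chain, so $D$ and $D^*$ differ at no more than $2s$ points. Hence $D$ has at most $4s+2$ values.

Let $Y$ be the union of the sets $Z^\sharp$, where $Z$ ranges over the fibres of $D$, the set $[\![\neg\varphi]\!]$, and the truth sets of the subformulas of $\varphi$. Then $|Y|\le4(5s+3)\le32s$. By (2) and induction, restricting $\mathfrak M$ to $Y$ preserves the truth values of all subformulas. This gives (W1). By (2) again, each $x\notin Y$ sees some $y\in Y$ with $D(y)=D(x)$, and $\Diamond\chi\in D(x)$ iff $x$ sees a point of $Y\cap[\![\chi]\!]$. This gives (W2). ∎

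Next we collapse the frame while keeping the witness fixed.

**Lemma 3.4.** *Let $\Lambda\supseteq\mathbf{wK4}$ be of width 1 or 2, and let $\psi\notin\Lambda$. There is a rooted narrow $\Lambda$-frame with a witness $Y$ against $\psi$ such that $|Y|\le32|\psi|$ and:*

**(†)** *if $x,x'\notin Y$ each see a point of $\{x,x'\}$, and they see the same points outside $\{x,x'\}$, then $x=x'$.*

*Proof.* Theorem 2.1 and Lemma 3.3 give everything except (†). Assign to each $y\in Y$ a variable true only at $y$, and take the quotient of this model by bisimilarity. The quotient map is a p-morphism that identifies no point of $Y$ with another point, so it preserves the pattern of $Y$. The quotient is a rooted $\Lambda$-frame. It is conversely pre-well-founded because sequences of strict successors lift along p-morphisms, and hence it is narrow. Two points as in (†) are bisimilar, so in the quotient they are equal. ∎

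## 4 Periodicity via Bisimulation

In this section we show that (†) forces a frame to be periodic outside a small set. We describe frames by words of ordinal length.

**Definition 4.1** (Scheme). Let $k\ge1$. A *$k$-letter* is a pair $\langle U,V\rangle$ with $U\subseteq\{0,\dots,k\}$ and $V\subseteq\{1,\dots,k\}$. A word $w$ of $k$-letters defines a frame on its set of positions as follows. Let $x\le y$ and $w(x)=\langle U,V\rangle$.

- If $y=x+d$ with $d\le k$, then $x$ sees $y$ iff $d\in U$. If moreover $d>0$, then $y$ sees $x$ iff $d\in V$.
- If $y>x+k$, then $x$ is a strict successor of $y$.

A *scheme* is a number $k$ together with an expression
$$u_0\,v_1^{e_1}\,u_1\cdots v_l^{e_l}\,u_l,$$
where the $u_i$ are finite words of $k$-letters, the $v_i$ are such words of length 2, and $e_i\in\mathbb N\cup\{\omega\}$. Its *frame* is the frame of the word it denotes. Its *size* is $k+l+\sum_i|u_i|$, so exponents are not counted.

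Fix $\Lambda$, $\psi$, a frame $\mathfrak F$ and a witness $Y$ as in Lemma 3.4. Put $m:=|Y|$ and $k:=5m+2$. Call a cluster *marked* if it meets $Y$. By (†), every cluster has at most one point outside $Y$. In particular, unmarked clusters are singletons.

An *arrangement* of a frame containing $Y$ consists of an identification of its domain with an ordinal $\lambda<\omega\cdot(m+2)$ and a set of *special* positions, including all of $Y$, such that:

- **(A1)** if $y>x+k$, then $x$ is a strict successor of $y$;
- **(A2)** if $x,\dots,x+k+2$ are non-special positions, then $z\mapsto z+2$ is an isomorphism between the subframes on $[x,x+k]$ and $[x+2,x+k+2]$.

All constants in the $O$-notation below are absolute.

**Lemma 4.2.** *If $\Lambda\supseteq\mathbf{S4}$, then $\mathfrak F$ has an arrangement with $O(m^2)$ special positions.*

*Proof.* By Dilworth's Theorem [6], the clusters can be partitioned into two chains $A$ and $B$.

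We first divide the clusters into blocks. Suppose some blocks have been formed, and every member of the set $Q$ of remaining clusters sees all of them. The next block $P$ consists of the members of $Q$ that see only finitely many members of $Q$. If $Q$ is finite, then $P=Q$ is the last block. If $Q$ is infinite, then so is $P$: by converse pre-well-foundedness, we can repeatedly remove from $Q$ a cluster that sees no other remaining one.

List $A\cap P$ as $a_0,a_1,\dots$ and $B\cap P$ as $b_0,b_1,\dots$, with each term seeing the earlier ones. There are non-decreasing functions $f$ and $g$, with values in $\mathbb N$, such that
$$a_j\text{ sees }b_i\iff i<g(j),\qquad b_i\text{ sees }a_j\iff j<f(i).$$
Namely, $g(j)$ and $f(i)$ count the clusters seen in the other list. If $g(j+1)=g(j)$, then (†) implies that $a_j$ or $a_{j+1}$ is marked. So this happens for at most $2m$ indices, and the same is true of $f$. Hence
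$$g(j)\ge j-2m\quad\text{and}\quad f(i)\ge i-2m.\tag{3}$$

Suppose $P$ is infinite. By (3), both lists are infinite and both functions are unbounded. A cluster in $Q\setminus P$ sees the whole list belonging to its own chain, and therefore sees all of $P$. So the construction of blocks can continue. Moreover, $P$ contains a marked cluster, since otherwise the first two clusters removed from $Q$ above would violate (†). Thus we obtain at most $m$ infinite blocks, followed by a finite one.

Next we bound the irregularities within a block. If $g(j)>0$, then $b_{g(j)-1}$ does not see $a_j$, so $f(g(j)-1)\le j$. By (3),
$$g(j)-j\le2m+1.$$
The quantity $g(j)-j$ starts at a non-negative value and decreases at most $2m$ times, each time by one. Hence it changes at most $6m+1$ times. The same holds for $f(i)-i$. In the finite block, (3) also shows that the lengths of the two lists differ by at most $2m+1$.

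Call an index $j$ occurring in a block *ordinary* if

- $a_j,b_j,a_{j+1},b_{j+1}$ all exist,
- $a_j$ and $b_j$ are unmarked, and
- $g(j+1)=g(j)+1$ and $f(j+1)=f(j)+1$.

In each block, all but $O(m)$ indices are ordinary. Declare a point special if the index of its cluster is not ordinary. This gives $O(m^2)$ special points, including all of $Y$.

Enumerate the blocks one after another. Within each block use the order $a_0,b_0,a_1,b_1,\dots$, skipping missing terms and listing the points of a cluster consecutively. The order type is below $\omega\cdot(m+1)$.

Condition (A1) is clear for points in different blocks. Within a block, $2m+1$ consecutive indices account for at most $2(2m+1)+m=k$ points. So positions more than $k$ apart have indices more than $2m$ apart, and (A1) follows from (3).

In the situation of (A2), the shift by two sends $a_j$ to $a_{j+1}$ and $b_i$ to $b_{i+1}$. It is an isomorphism because, for ordinary indices, $i<g(j)$ iff $i+1<g(j+1)$, and likewise for $f$. ∎

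**Lemma 4.3.** *If $\Lambda$ is of width 1, then some subframe of $\mathfrak F$ containing $Y$ validates $\Lambda$ and has an arrangement with $O(m)$ special positions.*

*Proof.* The clusters form a well-ordered sequence in which each sees the earlier ones. By (†), an unmarked reflexive point cannot be directly followed by an unmarked cluster. So the marked clusters cut the sequence into at most $m+1$ intervals, each consisting of a run of irreflexive points followed by at most one reflexive point.

An infinite run has order type $\omega\cdot\alpha+n$ with $\alpha\ge1$ and $n$ finite. From each such run keep only the first $\omega$ points and the last $n$ points. Call the resulting subframe $\mathfrak F'$.

Suppose $\mathfrak F'$ refutes a formula $\varphi$. By Lemma 3.3, it has a witness $Y'$ against $\varphi$. A deleted point has the same $Y'$-span as all sufficiently late points among the first $\omega$ points of its run. So $Y'$ has the same pattern in $\mathfrak F$, and $\mathfrak F$ refutes $\varphi$ by Lemma 3.2. Therefore $\mathfrak F'$ validates $\Lambda$.

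Enumerate $\mathfrak F'$ cluster by cluster. The order type is below $\omega\cdot(m+2)$. Let the special points be the reflexive points and the points of marked clusters; there are at most $3m+1$. Condition (A1) holds since clusters have at most $m+1$ points. Condition (A2) holds since the non-special points are strictly linearly ordered. ∎

**Proposition 4.4.** *Let $\Lambda$ be an extension of $\mathbf{wK4}$ of width 1 or of $\mathbf{S4}$ of width 2, and let $\psi\notin\Lambda$. There is a scheme of size $O(|\psi|^3)$ whose frame is a narrow $\Lambda$-frame with a witness against $\psi$ lying inside the factors $u_i$.*

*Proof.* Take the arranged frame from Lemma 4.2 or 4.3. By (A1), it is the frame of the word $w$ whose letter at $x$ records the relations between $x$ and $x,\dots,x+k$.

Call $x$ *regular* if $x,\dots,x+k+2$ all exist and are non-special. Only $O(m^3)$ positions are not regular, and these include $Y$. For regular $x$, condition (A2) gives $w(x)=w(x+2)$.

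Cut the word at the non-regular positions and at the limit ordinals. This leaves $O(m^3)$ intervals of regular positions, each of length at most $\omega$. Each carries a word $v^e$ with $|v|=2$, possibly followed by one more letter. ∎

## 5 Short Certificates via Pumping

It remains to bound the finite exponents and to check validity in the frame of a scheme.

**Lemma 5.1.** *If the frame of a word is weakly transitive, then it is conversely pre-well-founded.*

*Proof.* The terms of an infinite sequence of strict successors are distinct, and each sees all later ones. Let $x$ be the term that is least as an ordinal. Then all later terms lie in the finite set $[x,x+k]$, which is impossible. ∎

**Lemma 5.2.** *Let $w=uv^eu'$ and $w'=uv^{e'}u'$ be words of $k$-letters, where $|v|=2$ and $k<e,e'<\omega$. A finite set $Y$ of positions in $u$ and $u'$ has the same pattern in the frames of $w$ and $w'$.*

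*Proof.* Both middle factors have length at least $2k+2$. So in both words, positions of $u$ are more than $k$ away from positions of $u'$. Hence the frames agree on the positions of $u$ and $u'$.

Match the first $k$ positions of the two middle factors in order, and do the same for the last $k$. Matched positions carry the same letter, and their distances to any point of $Y$ are either equal or both greater than $k$. So they have the same $Y$-span. Both middle factors have further positions, and each of these sees exactly the points of $Y$ lying in $u$. ∎

**Proposition 5.3.** *Let $\Lambda=\mathbf K\oplus\varphi$ be an extension of $\mathbf{wK4}$ of width 1 or of $\mathbf{S4}$ of width 2. Then the complement of $\Lambda$ is in NP.*

*Proof.* Put $N:=32|\varphi|$. Call a set of at most $N$ points *bad* if its subframe is not weakly transitive, or it is a three-element anti-chain, or it is a witness against $\varphi$. Badness depends only on the pattern. By Lemmata 3.2, 3.3 and 5.1, the frame of a word is a narrow $\Lambda$-frame iff it has no bad set. For a scheme with parameter $k$, put $E:=(N+1)(k+2)$.

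*The finite exponents in Proposition 4.4 can be bounded by $E$.* Replace a factor $v^e$ with $E<e<\omega$ by $v^E$. The witness against $\psi$ survives by Lemma 5.2. Any set of at most $N$ positions of the new word avoids some $k+1$ consecutive copies of $v$ in $v^E$. Inserting $e-E$ copies there restores the old word and, by Lemma 5.2, preserves the pattern of the set. So the new frame has no bad set. We repeat this for each exponent.

*Bad sets can be sought in a finite part of the frame.* Let the *core* of a scheme consist of all positions except those beyond the first $E$ copies of $v$ in a factor $v^\omega$. Consider a set of at most $N$ positions. In each factor $v^\omega$, shorten every maximal finite stretch of more than $k+1$ copies avoided by the set to exactly $k+1$ copies. The word does not change, and by Lemma 5.2 neither does the pattern. The resulting set lies in the core.

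*The pattern of a subset of the core can be computed.* It suffices to inspect the first $E+k+1$ copies in each factor $v^\omega$, together with all positions outside these factors. Indeed, later positions of such a factor have the same span as its last inspected position.

Given $\psi$, the algorithm guesses a scheme within the size bound of Proposition 4.4, with finite exponents at most $E$. It also guesses a set $Y$ inside the factors $u_i$ and a valuation on $Y$. It checks (W1) and (W2) for $\psi$, and checks that no subset of the core is bad.

For fixed $\varphi$, the number $N$ is constant and polynomially many positions are inspected. So there are polynomially many candidate bad sets, each with a bounded number of valuations for the variables of $\varphi$. Hence the checks take polynomial time.

If $\psi\notin\Lambda$, some guess succeeds by Proposition 4.4 and the bound on exponents. If a guess succeeds, its frame validates $\Lambda$ and refutes $\psi$ by Lemma 3.2. ∎

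## 6 Computation via Self-Reading Sequences

We now turn to undecidability. The way one chain sees another is a monotone function, so we first encode computations by monotone functions. A related use of self-reference appears in the undecidable nested recurrence of Celaya and Ruskey [2].

For an increasing sequence $h$, write $\Delta(m):=h(m+1)-h(m)$. Put $\varepsilon(m):=1$ if $m$ is a value of $h$, and $\varepsilon(m):=0$ otherwise.

**Definition 6.1** (Rule, seed). A *rule* is a partial function $\tau\colon S\times\{0,1\}\to S$, where $S$ is a finite set of integers greater than 1. A *seed* is a sequence $h(0),\dots,h(n+1)$ with $h(0)=n\ge6$ and all differences in $S$. It is extended by the recursion
$$\Delta(m+1):=\tau(\Delta(m),\varepsilon(m))\qquad(m\ge n).\tag{4}$$
The seed *halts* if the right-hand side is undefined at some step. Otherwise it *generates* a function $h\colon\mathbb N\to\mathbb N$.

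Since $h(j)>j$ for all $j$, the bit $\varepsilon(m)$ is already determined when it is needed. Every generated function is *sparse*, by which we mean that $h(0)\ge6$ and $h(m+1)\ge h(m)+2$ for all $m$.

**Lemma 6.2.** *There is a rule whose set of halting seeds is $\Sigma^0_1$-hard.*

*Proof.* A queue automaton has a finite set of states $Q$, an initial state $q_0$, a finite alphabet $\Gamma$, and a partial function $\delta\colon Q\times\Gamma\to Q\times\Gamma^*$. A step removes the first letter of the queue, changes the state, and appends a word, as prescribed by $\delta$.

It is classical that these automata simulate Turing machines: keep a configuration and an end marker in the queue, and compute the next configuration on each pass. Tag systems [13, Chapter 14] are a special case. So we may fix an automaton for which the set of initial queue contents leading to an undefined transition is $\Sigma^0_1$-hard.

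Let $\ell\ge1$ bound the lengths of the appended words. Consider triples $\langle q,v,t\rangle$ with $q\in Q$, $v\in\Gamma^{\le\ell}$ and $t\in\mathbb N$. A triple with $t<|v|$ is *active* and *carries* the letter $v(t)$. For a sufficiently large $C$, number the active triples injectively by integers in $(\ell,C]$. A triple with $|v|\le t\le C$ is *idle*. Number the idle triples injectively by integers above $C$.

Let $S$ be the set of numbers used, and identify triples with their numbers. Write $\epsilon$ for the empty word, and define
$$\tau(\langle q,v,t\rangle,0):=\langle q,v,\min(t+1,C)\rangle,$$
$$\tau(\langle q,v,t\rangle,1):=\begin{cases}\langle q',v',0\rangle&\text{if $t+1$ is active, carries $c$, and $\delta(q,c)=\langle q',v'\rangle$,}\\ \langle q,\epsilon,0\rangle&\text{if $t+1$ is not the number of an active triple.}\end{cases}$$
In the remaining case $\tau$ is undefined.

Given an input $u$, let $h(0)=n:=\max(6,|u|)$. Choose $\Delta(0),\dots,\Delta(n)$ to consist of active triples spelling $u$, followed by copies of $\langle q_0,\epsilon,C\rangle$. The first application of (4) gives $\Delta(h(0)+1)=\langle q_0,\epsilon,0\rangle$.

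Suppose $\Delta(h(j)+1)=\langle q_j,v_j,0\rangle$. Since $\varepsilon$ vanishes strictly between $h(j)$ and $h(j+1)$,
$$\Delta(h(j)+1+t)=\langle q_j,v_j,\min(t,C)\rangle\qquad(0\le t<\Delta(j)).$$
As $\Delta(j)>\ell$, the active triples among these spell $v_j$. At $m=h(j+1)$ the rule reads the bit 1, and its counter plus one equals $\min(\Delta(j),C+1)$. So if $\Delta(j)$ is active, the rule applies $\delta$ to $q_j$ and the letter carried by $\Delta(j)$, and it halts if that transition is undefined. If $\Delta(j)$ is idle, then $q_{j+1}=q_j$ and $v_{j+1}=\epsilon$.

Consider the state $q_j$ together with the word spelled by the active triples among $\Delta(j),\dots,\Delta(h(j+1))$. For $j=0$ this is the initial configuration. Passing from $j$ to $j+1$ performs one step of the automaton if $\Delta(j)$ is active, and changes nothing otherwise. Unless the seed halts, every term is eventually processed. Hence the seed halts iff the automaton reaches an undefined transition. ∎

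Fix such a rule $\tau$. The next definition lists what we need in order to express (4) modally.

**Definition 6.3** (Coding). A *coding* assigns to each sparse $h$ a frame $\mathfrak F_h$ with root $\rho$ and, for each $i\in\mathbb N$, a non-empty set of tuples of subsets of $\mathfrak F_h$, called the *numerals for $i$*. It also provides formulas $\mu$, $\gamma(\bar p)$, $\eta(\bar p,\bar p')$ and a tuple of formulas $\sigma(\bar p)$, all independent of $h$, such that:

- **(N1)** $\mu$ is satisfiable at $\rho$ and at no other point;
- **(N2)** $\gamma(\bar p)$ is true at $\rho$ iff the value of $\bar p$ is a numeral;
- **(N3)** $\sigma$ maps each numeral for $i$ to a numeral for $i+1$;
- **(N4)** on numerals for $m$ and $i$, in this order, $\eta$ is true at $\rho$ iff $h(m)=i$.

The variables of $\mu$ are kept distinct from all others.

Given a coding, write $\bar p+t$ for the $t$-fold iterate $\sigma^t(\bar p)$, and put
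$$H(\bar p,\bar p'):=\gamma(\bar p)\wedge\gamma(\bar p')\wedge\eta(\bar p,\bar p').$$
Take fresh tuples of variables $\bar x,\bar y,\bar z$. Let $\theta$ be the conjunction, over all $s,u\in S$ and $0\le t<s$, of
$$H(\bar x,\bar y)\wedge H(\bar x+1,\bar y+s)\wedge H(\bar y+t,\bar z)\wedge H(\bar y+t+1,\bar z+u)\ \to\ H(\bar y+t+2,\bar z+u+u').\tag{5}$$
Here $u':=\tau(u,1)$ if $t=0$, and $u':=\tau(u,0)$ otherwise. If $u'$ is undefined, the consequent is replaced by $\bot$. Finally, for a seed $w=\langle h(0),\dots,h(n+1)\rangle$, put
$$\iota_w:=\bigwedge_{m\le n+1}H(\bar p+m,\bar p+h(m)).$$

**Lemma 6.4.** *Let $w$ be a seed, and let $h$ be its finite or infinite extension by (4).*

1. *If $w$ does not halt, then $\theta$ is true at the root of $\mathfrak F_h$ under every valuation, and $\iota_w$ is true there whenever $\bar p$ is a numeral for $0$.*
2. *Whenever $h(m)$ is defined, $H(\bar p+m,\bar p+h(m))$ follows propositionally from $\iota_w$ and substitution instances of $\theta$. If $w$ halts, then so does $\bot$.*

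*Proof.* For the first part, suppose the antecedent of (5) is true at $\rho$. By (N2), $\bar x$ is a numeral for some $j$. Put $m:=h(j)+t$. By (N2)–(N4), $\bar y$ and $\bar z$ are numerals for $h(j)$ and $h(m)$, and we have $s=\Delta(j)$ and $u=\Delta(m)$. Thus $m\ge h(0)$, and $\varepsilon(m)=1$ iff $t=0$. By (4), $u'$ is defined and equals $\Delta(m+1)$, so the consequent is true. The claim about $\iota_w$ is immediate from (N2)–(N4).

For the second part we use induction. Let $m\ge n$, and suppose the formulas have been derived for all arguments up to $m+1$. Choose $j$ with $h(j)\le m<h(j+1)$, so that $j<m$. In (5), take $s=\Delta(j)$, $t=m-h(j)$ and $u=\Delta(m)$. Substitute $\bar p+j$, $\bar p+h(j)$ and $\bar p+h(m)$ for $\bar x$, $\bar y$ and $\bar z$.

The tuples $(\bar p+a)+b$ and $\bar p+(a+b)$ are syntactically identical, so all four antecedents have already been derived. The consequent is the formula for $m+2$, or $\bot$ if the seed halts at this step. ∎

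## 7 Numerals in Widths Two and Three

In this section we construct two codings. Throughout, $h$ is sparse, so $h(j)\ge j+6$. We identify a point with its singleton when no confusion can arise.

**Construction 7.1.** The irreflexive frame $\mathfrak F_h$ has the points $a_j,b_i$ for $i,j\in\mathbb N$, and five further points $c_0,c_1,d_0,d_1,\rho$. We put
$$a_jRa_l\iff l<j,\qquad b_iRb_l\iff l<i,\qquad a_jRb_i\iff i<j,\qquad b_iRa_j\iff h(j)<i.$$
The five further points see all $a_j$ and $b_i$. In addition, both $d$-points see both $c$-points, and $\rho$ sees every other point.

Since $h$ is increasing and $h(j)>j$, the relation is transitive. It is conversely well-founded and has no anti-chain of three points. So $\mathfrak F_h$ validates $\mathbf{GL}\oplus\mathrm{bw}_2$.

**Proposition 7.2.** *The frames $\mathfrak F_h$ carry a coding.*

*Proof.* The only numeral for $i$ will be $\langle a_i,b_i\rangle$. Put
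$$\nu p:=\Diamond p\wedge\neg\Diamond\Diamond p,\qquad \mathrm{pair}(p,q):=\Diamond p\wedge\Diamond q\wedge\Box\neg(p\wedge q)\wedge\boxdot\big(p\vee q\to\neg\Diamond(p\vee q)\big).$$
Since there is no anti-chain of three points, $\mathrm{pair}(p,q)$ is true at $x$ iff, within $R^*(x)$, the values of $p$ and $q$ are two incomparable points.

Applied to a point, $\nu$ gives its set of immediate predecessors. From the definition of $R$ we obtain
$$\nu a_j=\{a_{j+1},b_{h(j)+1}\},\quad \nu b_i=\{a_{i+1},b_{i+1}\},\quad \nu c_e=\{d_0,d_1\},\quad \nu d_e=\{\rho\}.\tag{6}$$
So the pairs of distinct points with a common immediate predecessor are
$$\{a_j,b_j\},\quad\{a_j,b_{h(j)}\},\quad\{c_0,c_1\},\quad\{d_0,d_1\}.\tag{7}$$
Only $\{c_0,c_1\}$ has two common immediate predecessors, and only $\rho$ sees these. Hence (N1) holds for
$$\mu:=\mathrm{pair}(s_0,s_1)\wedge\Diamond(\nu s_0\wedge\nu s_1\wedge s_2)\wedge\Diamond(\nu s_0\wedge\nu s_1\wedge\neg s_2).$$

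Next, define
$$\sigma(p,q):=\langle\nu p\wedge\nu q,\ \nu q\wedge\neg\nu p\rangle,\qquad \eta(p,q,p',q'):=\Diamond(\nu p\wedge\nu q'\wedge\neg\nu p').$$
By (6), $\sigma(a_i,b_i)=\langle a_{i+1},b_{i+1}\rangle$, which is (N3). On the numerals for $m$ and $i$, the formula $\eta$ says at $\rho$ that $b_{i+1}\in\nu a_m$, that is, $h(m)=i$. This is (N4).

Finally, let
$$\gamma(p,q):=\bigwedge_{t\le3}\mathrm{pair}(\sigma^t(p,q)).$$
Numerals satisfy $\gamma$ at $\rho$. Conversely, if $\gamma$ is true at $\rho$, then $\langle p,q\rangle$ is an ordering of one of the pairs (7). The last two pairs are excluded because the second component of $\sigma$ is empty on them. The remaining non-numerals satisfy
$$\sigma(b_j,a_j)=\langle a_{j+1},b_{h(j)+1}\rangle,\quad \sigma(b_{h(j)},a_j)=\langle b_{h(j)+1},a_{j+1}\rangle,\quad \sigma(a_j,b_{h(j)})=\langle b_{h(j)+1},a_{h(j)+1}\rangle.$$
Since $j+1<h(j)+1<h(j+1)$, the pair $\{a_{j+1},b_{h(j)+1}\}$ does not occur in (7). So in the first two cases the first component of $\sigma^2$ is empty. The third case leads to the first in one step, so there the first component of $\sigma^3$ is empty. This proves (N2). ∎

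In a reflexive frame the operator $\nu$ is of no use. We therefore replace the chain of $b$-points by a Rieger–Nishimura ladder, at the cost of one unit of width.

**Construction 7.3.** Put $h(-1):=5$. The frame $\mathfrak G_h$ has the points $a_j$ for $j\ge-1$, the points $b_i$ for $i\ge0$, the points $c_e,d_e$ for $e<3$, and $\rho$. Every point sees itself. For distinct points we put
$$a_jRa_l\iff l<j,\qquad b_iRb_l\iff l\le i-2,\qquad a_jRb_i\iff i\le j,\qquad b_iRa_j\iff h(j)<i.$$
The seven further points see all $a_j$ and $b_i$. In addition, $d_e$ sees $c_e$ for each $e$, and $\rho$ sees every point.

Since $h$ is increasing and $h(j)\ge j+6$, this is a partial order. It has no infinite sequence of strict successors. Its *incomparability graph* has the following edges:

- $b_i$ is joined to $b_{i+1}$;
- $a_j$ is joined to $b_i$ iff $j<i\le h(j)$;
- the points of $\{c_e,d_e\}$ are joined to those of $\{c_{e'},d_{e'}\}$ for $e\ne e'$.

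In particular there is no anti-chain of four points, so $\mathfrak G_h$ validates $\mathbf{Grz}\oplus\mathrm{bw}_3$.

**Proposition 7.4.** *The frames $\mathfrak G_h$ carry a coding.*

*Proof.* A numeral for $i$ will be a tuple $\langle P,b_i,\dots,b_{i+5}\rangle$, where $P$ is a non-empty set of $a$-points, each incomparable with all six of these $b$-points. One may always take $P=\{a_{i-1}\}$. Put
$$\mathrm{inc}(p,q):=\Diamond p\wedge\Diamond q\wedge\Box(p\to\neg\Diamond q)\wedge\Box(q\to\neg\Diamond p).$$
At $x$ this says that, within $R(x)$, the values of $p$ and $q$ are non-empty and every point of one is incomparable with every point of the other.

For (N1), take
$$\mu:=\bigwedge_{e<e'<3}\mathrm{inc}(s_e,s_{e'})\wedge\bigwedge_{e<3}\big(\Diamond(s_e\wedge s_3)\wedge\Diamond(s_e\wedge\neg s_3)\big).$$
This is true at $\rho$ when $s_e=\{c_e,d_e\}$ for $e<3$ and $s_3=\{c_0,c_1,c_2\}$. Conversely, suppose $\mu$ is true at $x$. Then $R(x)$ contains three mutually incomparable sets with at least two points each. Their union is connected in the incomparability graph.

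Suppose this union consists of $a$- and $b$-points. No three $b$-points form an anti-chain, so one of the sets contains an $a$-point. The other two then consist of $b$-points and give a 4-cycle in the path $b_0,b_1,\dots$, which is impossible. Hence the union consists of all six points $c_e,d_e$, and $x=\rho$.

For (N2), let $\bar p=\langle p,q_0,\dots,q_5\rangle$ and
$$\gamma(\bar p):=\bigwedge_{t\le5}\mathrm{inc}(p,q_t)\wedge\bigwedge_{t<5}\mathrm{inc}(q_t,q_{t+1})\wedge\bigwedge_{t<t'\le5}\Box\neg(q_t\wedge q_{t'})\wedge\Box(q_2\to\Diamond q_0).$$
Numerals satisfy $\gamma$ at $\rho$. Conversely, suppose $\gamma$ is true at $\rho$, and choose any points $x$ in $p$ and $y_t$ in $q_t$. Then $y_0,\dots,y_5$ is a path of six distinct neighbours of $x$ in the incomparability graph.

The points $c_e,d_e,\rho$ have fewer than six neighbours. If $x=b_i$, then each of the three disjoint edges $y_0y_1$, $y_2y_3$, $y_4y_5$ must contain $b_{i-1}$ or $b_{i+1}$, which is impossible. So $x$ is an $a$-point, and $y_0,\dots,y_5$ are consecutive $b$-points, in increasing or decreasing order. Any five entries of such a sequence determine the sixth. Since the choices were arbitrary, each $q_t$ is a singleton. The last conjunct of $\gamma$ makes the order increasing, so $\bar p$ is a numeral.

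For (N3), put
$$\alpha:=\Diamond p\wedge\Diamond q_0\wedge\neg\Diamond q_1,\qquad \beta:=\Diamond q_3\wedge\Diamond q_4\wedge\neg\Diamond q_5\wedge\neg\Diamond\alpha,\qquad \sigma(\bar p):=\langle\alpha,q_1,\dots,q_5,\beta\rangle.$$
Consider a numeral $\langle P,b_i,\dots,b_{i+5}\rangle$. The points that see $b_i$ but not $b_{i+1}$ are $a_i$, $b_i$ and $b_{i+2}$. Of these, exactly $a_i$ sees a point of $P$, so $\alpha$ defines $a_i$. The points that see $b_{i+3}$ and $b_{i+4}$ but not $b_{i+5}$ are $a_{i+4}$ and $b_{i+6}$. Since $h(i)\ge i+6$, exactly the first of these sees $a_i$, so $\beta$ defines $b_{i+6}$. Thus $\sigma$ gives $\langle a_i,b_{i+1},\dots,b_{i+6}\rangle$, which is a numeral for $i+1$.

For (N4), take
$$\eta(\bar p,\bar p'):=\Diamond\big(q_1'\wedge\Diamond\alpha(\bar p)\big)\wedge\Diamond\big(q_0'\wedge\neg\Diamond\alpha(\bar p)\big).$$
On numerals for $m$ and $i$, this says at $\rho$ that $b_{i+1}$ sees $a_m$ and $b_i$ does not. That is, $h(m)=i$. ∎

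## 8 The Thresholds

We can now derive the results stated in the introduction.

**Theorem A.** *A consistent finitely axiomatizable logic is coNP-complete if it is an extension of $\mathbf{wK4}$ of width 1, an extension of $\mathbf{S4}$ of width 2, or a superintuitionistic logic of width 2.*

*Proof.* In the modal cases, the upper bound is Proposition 5.3. If $\mathbf{Int}+\chi$ is of width 2, then so is $\mathbf{S4}\oplus T\chi$, and by (G1) the map $T$ is a polynomial reduction of the former to the latter.

For hardness, the modality-free members of a consistent modal logic are exactly the classical tautologies. By Glivenko's Theorem, $\psi$ is a tautology iff $\neg\neg\psi$ belongs to a given consistent superintuitionistic logic. ∎

The algorithm of Proposition 5.3 is computable from the axioms. So within each of the three classes, inclusion and equality of finitely axiomatized logics are decidable as well.

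**Theorem B.** *There are finitely axiomatizable $\Sigma^0_1$-complete, and hence undecidable, logics among the extensions of $\mathbf{GL}$ of width 2, among the extensions of $\mathbf{Grz}$ of width 3, and among the superintuitionistic logics of width 3.*

*Proof.* Let $\Lambda_0$ be $\mathbf{GL}\oplus\mathrm{bw}_2$ or $\mathbf{Grz}\oplus\mathrm{bw}_3$, and use the coding of Proposition 7.2 or 7.4, respectively. Put
$$\Lambda:=\Lambda_0\oplus(\mu\to\theta).$$
Since $\mu$ and $\theta$ share no variables, $\Lambda$ contains $\mu\to\theta'$ for every substitution instance $\theta'$ of $\theta$.

If a seed $w$ halts, then $\neg(\mu\wedge\iota_w)\in\Lambda$ by Lemma 6.4(2). If $w$ generates $h$, then by (N1) and Lemma 6.4(1), the frame assigned to $h$ validates $\Lambda$, and $\mu\wedge\iota_w$ is satisfiable at its root. Hence
$$w\text{ halts}\quad\text{iff}\quad\neg(\mu\wedge\iota_w)\in\Lambda.$$
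So $\Lambda$ is $\Sigma^0_1$-hard by Lemma 6.2. It is recursively enumerable because it is finitely axiomatizable.

In the second case, write $\Lambda=\mathbf{Grz}\oplus\varphi$ and put $L:=\mathbf{Int}+\varphi^\circ$. By (G1), $L$ is of width 3. By Lemma 2.2 and (G1), we have $\psi\in\Lambda$ iff $T\psi^\circ\in\Lambda$ iff $\psi^\circ\in L$. So $L$ is $\Sigma^0_1$-complete too. ∎

For the last theorem we use the coding of Proposition 7.4, with the stronger guard
$$\mu_0:=\mu\wedge\gamma(\bar p)\wedge\Box(q_0\to\Box q_0)\wedge\Box(q_1\to\Box q_1).$$
The only $b$-points of $\mathfrak G_h$ without strict successors are $b_0$ and $b_1$. So $\mu_0$ is satisfiable exactly at $\rho$, and it forces $\bar p$ to be a numeral for $0$.

**Lemma 8.1.** *The logic $\Lambda^*:=\mathbf{Grz}\oplus\mathrm{bw}_3\oplus\neg\mu_0$ has the fmp.*

*Proof.* Let $\psi\notin\Lambda^*$. By Theorem 2.1, $\psi$ is refuted in a model on a rooted $\Lambda^*$-frame $\mathfrak F=\langle X,R\rangle$. This frame is a partial order with no infinite ascending chain and no anti-chain of four points.

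Let $Y$ consist of the maximal points of $X$, of $[\![\neg\psi]\!]$, and of $[\![\chi]\!]$ for each subformula $\chi$ of $\psi$. Then $Y$ is finite. Every point of one of these sets sees a maximal point of that set, so $\mathfrak F{\upharpoonright}Y$ refutes $\psi$. It also validates $\mathbf{Grz}\oplus\mathrm{bw}_3$. We show that it validates $\neg\mu_0$.

Suppose $\mu_0$ is true at $x$ under a valuation $V$ on $\mathfrak F{\upharpoonright}Y$. We may assume that all values of $V$ lie in $R(x)$. Define a valuation on $\mathfrak F$ by $V'(q_e):=R(V(q_e))$ for $e\in\{0,1\}$, and let $V'$ agree with $V$ on the other variables.

The last two conjuncts of $\mu_0$ give $V'(q_e)\cap Y=V(q_e)$. As $Y$ contains the maximal points of $X$, every point of $V'(q_e)$ both sees and is seen by a point of $V(q_e)$. Hence all conjuncts of the form $\mathrm{inc}(\cdot,\cdot)$ remain true at $x$ under $V'$. The sets $V'(q_t)$ are pairwise disjoint, by $\mathrm{inc}(q_0,q_1)$ and because the added points lie outside $Y$. The remaining conjuncts are immediate from the definition of $V'$. So $\mu_0$ is satisfiable in $\mathfrak F$, a contradiction. ∎

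**Theorem C.** *It is undecidable whether a finitely axiomatized extension of $\mathbf{Grz}$ of width 3 has the fmp. The same holds for superintuitionistic logics of width 3.*

*Proof.* For a seed $w$, put
$$\Lambda_w:=\mathbf{Grz}\oplus\mathrm{bw}_3\oplus(\mu_0\to\theta\wedge\iota_w).$$
The variables of $\theta$ occur neither in $\mu_0$ nor in $\iota_w$. So in $\Lambda_w$, the formula $\mu_0$ implies $\iota_w$ and every substitution instance of $\theta$.

If $w$ halts, then $\neg\mu_0\in\Lambda_w$ by Lemma 6.4(2). Hence $\Lambda_w=\Lambda^*$, which has the fmp.

Suppose instead that $w$ generates $h$. By Lemma 6.4(1), $\mathfrak G_h$ validates $\Lambda_w$, so $\neg\mu_0\notin\Lambda_w$. Let $\mu_0$ be true at a point $x$ in a model on a $\Lambda_w$-frame. By Lemma 6.4(2), $\gamma(\bar p+m)$ is true at $x$ for every $m$.

Let $Z_m$ be the set of points in $R(x)$ that satisfy the $q_0$-component of $\bar p+m$. The $q_2$-component of $\bar p+m$ is the $q_0$-component of $\bar p+m+2$. Therefore every $Z_m$ is non-empty, and each point of $Z_{m+2}$ sees a different point in $Z_m$. Since frames of $\mathbf{Grz}$ are partial orders, the frame has arbitrarily long chains and is infinite. Thus $\Lambda_w$ lacks the fmp.

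We conclude that $\Lambda_w$ has the fmp iff $w$ halts. Lemma 2.2, together with (G1) and (G2), transfers this reduction to superintuitionistic logics of width 3. ∎

## 9 Concluding Remarks

Both thresholds are governed by the estimate (3). In a reflexive frame of width 2, a point that sees nothing new in the other chain can be collapsed, so neither chain can fall far behind the other. Irreflexive points prevent this collapse, and so does a third chain. The delay between the chains can then grow without bound and serve as a queue.

We leave open whether the fmp is decidable for finitely axiomatized superintuitionistic logics of width 2. Theorem A does not settle this, because the parameter $k$ grows with the formula to be refuted. It would also be interesting to know which degrees of unsolvability occur among finitely axiomatizable logics of finite width. Finally, one may ask for which subframe logics above $\mathbf{wK4}$ all finitely axiomatizable extensions are decidable. Theorems A and B answer this for the logics obtained from $\mathbf{wK4}$, $\mathbf{K4}$, $\mathbf{GL}$, $\mathbf{S4}$ and $\mathbf{Grz}$ by bounding the width.
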